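\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathrm L}
\newcommand{\HH}{\mathrm H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\ix}[1]{\int_{\R^d}#1\,dx}
\newcommand{\ent}{\ix{\rho\log\rho}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\claim}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\smallskip}

\title[Logarithmic Sobolev inequalities for mixed states]{Sharp logarithmic Sobolev inequalities for mixed states:\\ A flow at fixed density}
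\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10 (primary); 81Q10; 82B10; 94A17 (secondary)}

\begin{document}

\begin{abstract}
Two sharp logarithmic Sobolev inequalities are known on $\R^d$. One is optimal for pure states, and the other, dual to the Golden--Thompson inequality, is optimal for mixed states in the semiclassical limit. We prove an inequality that contains both and is optimal at every degree of mixing. Its equality cases are the ground states and Gibbs states of harmonic oscillators.

It follows from a stronger result, valid in any magnetic field, in which the kinetic energy is replaced by the logarithm of an operator acting on vector fields. For a pure state this improves the inequality of Stam and Gross, with Bethe's mean excitation energy in place of the Fisher information. The proof uses a diffusion in momentum space that leaves the density unchanged.

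We deduce a variational lower bound on the quantum free energy. It is exact for harmonic oscillators, exact at zero temperature, and contains the first quantum correction to the classical free energy. We also obtain best constants in Golden--Thompson inequalities with a background potential or a Pauli term.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

When an interpolation inequality is extended from one function to a system of orthogonal functions, two regimes compete for the best constant.

(a) In the \emph{pure regime} the system reduces to a single function. The constant is then a Gagliardo--Nirenberg--Sobolev constant. On the line, these have been studied with flows and mass transportation by J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss in \cite{DELL}, which is the starting point of this work.

(b) In the \emph{semiclassical regime} the number of functions tends to infinity, and the constant is given by an integral over phase space.

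The conjecture of E.H.~Lieb and W.~Thirring \cite{LT} is about which of the two prevails. Regime~(b) does so for moments of eigenvalues of order at least $3/2$, see \cite{LW}. On the line, regime (a) has recently been shown to prevail for all lower admissible orders, see \cite{RS,OAI}. Such results are in general sharp in only one regime. One would like a single inequality that is sharp in both, and at all stages in between. For fermions on the line, a step in this direction is the inequality of T.~Carvalho Corso and L.~Garrigue \cite{CG}, which has a gradient term and optimizers for each number of particles.

\medskip We obtain such an inequality, in every dimension, in the logarithmic case. This is the threshold $p=2$ between the two families of \cite{DELL}. A \emph{state} is a non-negative operator of trace one on $\LL^2(\R^d)$, say $\gamma=\sum_i\mu_i\,|\varphi_i\rangle\langle\varphi_i|$ with orthonormal $\varphi_i$. Given a real vector potential $A\in\LL^2_{\rm loc}$, possibly zero, let $\nabla_{\!A}=\nabla-iA$. With the $\ell^2$-valued function $u=(\sqrt{\mu_i}\,\varphi_i)_i$, we define
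\[
\rho:=|u|^2\,,\quad\sT:=\ix{|\nabla_{\!A}u|^2}\,,\quad\sW:=\ix{|\nabla\sqrt\rho|^2}\,,\quad\sS[\gamma]:=-\Tr(\gamma\log\gamma)\,.
\]
These are the density, the kinetic energy, the von Weizs\"acker energy and the von Neumann entropy. One has $\sW\le\sT$, see \cite{HO}. We call $\gamma$ \emph{admissible} if $\sT<\infty$ and $\rho\log\rho\in\LL^1(\R^d)$.

The inequality that is sharp in regime (a) is the logarithmic Sobolev inequality of \cite{Stam,Gross,Weissler},
\begin{equation}\label{LS}
\ent\le\frac d2\,\log\frac{2\,\sW}{\pi\,e\,d}\,.
\end{equation}
The one that is sharp in regime (b) is
\begin{equation}\label{GT}
\sS[\gamma]+\ent\le\frac d2\,\log\frac{e\,\sT}{2\,\pi\,d}\,.
\end{equation}
It is dual to the inequality of Golden, Thompson and Symanzik \cite{Golden,Thompson,Symanzik}, and appears in this form in the work of J.~Dolbeault, P.~Felmer, M.~Loss and E.~Paturel \cite{DFLP}; see also \cite{Rumin,FL}. Inequality \eqref{LS} ignores the entropy of the state. When $\sT=\sW$, the right-hand side of \eqref{GT} exceeds that of \eqref{LS} by $d\log(e/2)$.

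\begin{thm}\label{Thm:LS} For any $d\ge1$, any $A$ and any admissible state, we have
\begin{equation}\label{Ineq:LS}
\sS[\gamma]+\ent\le\frac d2\int_0^1\log\Big(\frac e{2\,\pi\,d}\,\big(\sT-s^2\,\sW\big)\Big)\,ds\,.
\end{equation}
If $A=0$, equality holds if and only if $\gamma$ is the ground state, or a Gibbs state at some positive temperature, of $-\Delta+a\,|x-x_0|^2$ for some $a>0$ and $x_0\in\R^d$.
\end{thm}

Dropping $\sW$ gives \eqref{GT}. Since $\int_0^1\log(1-s^2)\,ds=\log4-2$, the pure state $\sqrt\rho$ gives \eqref{LS}. Equality is achieved for every value of $\sW/\sT$ in $(0,1]$, so the right-hand side is the best possible function of $\sT$ and $\sW$.

\medskip Theorem~\ref{Thm:LS} is the consequence, by Jensen's inequality, of a local statement. Scalar products are antilinear in the first argument. On $\{\rho>0\}$ we set
\[
\alpha:=\frac{\scal u{\nabla_{\!A}u}_{\ell^2}}\rho\,,\quad D:=\nabla_{\!A}-\alpha\,,\quad Q_{ab}:=\frac{\scal{D_au}{D_bu}_{\ell^2}}\rho\,,
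\]
and we take $\alpha=0$, $Q=0$ elsewhere. The non-negative Hermitian matrix $Q(x)$ is known as the quantum geometric tensor. It vanishes for a pure state. For $s\in(-1,1)$, consider the quadratic form
\[
\mathfrak a_s[z]:=\ix{\Big(\bar z\cdot Q_s\,z+\frac{1-s^2}4\,|\delta z|^2\Big)\rho}\,,\quad Q_s:=\tfrac{1+s}2\,Q+\tfrac{1-s}2\,\overline Q\,,\quad\delta z:=\frac{\nabla\cdot(\rho\,z)}\rho\,.
\]
It is defined on the space $\mathcal C$ of $C^1$ vector fields $z:\R^d\to\C^d$ that are bounded together with their derivatives. Its closure defines an operator $\mathcal A_s\ge0$ on $\LL^2(\rho\,dx,\C^d)$, whose scalar product is denoted by $\scal\cdot\cdot_\rho$. Let $e_1,\dots,e_d$ be the canonical basis, seen as constant vector fields. Our main result is the following.

\begin{thm}\label{Thm:Main} For any $d\ge1$, any $A$ and any admissible state, we have
\begin{equation}\label{Ineq:Main}
\sS[\gamma]+\ent\le\frac d2\,\log\frac e{2\,\pi}+\frac14\int_{-1}^1\sum_{a=1}^d\scal{e_a}{(\log\mathcal A_s)\,e_a}_\rho\,ds\,.
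\end{equation}
If $A=0$, equality holds for the ground state and all Gibbs states of $-\Delta+V$, whenever $V$ is a positive definite quadratic form.
\end{thm}

This improves on \eqref{LS} even for pure states, where $\mathcal A_s=\frac{1-s^2}4\,\delta^*\delta$.

\begin{cor}\label{Cor:Bethe} If $\rho$ is a probability density with $\sqrt\rho\in\HH^1(\R^d)$ and $\rho\log\rho\in\LL^1(\R^d)$, then
\begin{equation}\label{Ineq:Bethe}
\ent\le\frac d2\,\log\frac{\mathsf B}{2\,\pi\,e}\,,\quad\mbox{where}\quad\log\mathsf B:=\frac1d\sum_{a=1}^d\scal{e_a}{\log(\delta^*\delta)\,e_a}_\rho\,.
\end{equation}
\end{cor}

The number $\mathsf B$ is the geometric mean of a spectral measure whose arithmetic mean is $4\,\sW/d$, and \eqref{LS} is obtained by replacing the first mean by the second. Suppose that $\rho=\psi_0^2$, where $\psi_0$ is the positive, continuous and exponentially decaying ground state of $H=-\Delta+V$, with energy $E_0$. Then $\delta\delta^*=\psi_0^{-1}(H-E_0)\,\psi_0$ and $e_a=-\delta^*x_a$, so that
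\[
\log\mathsf B=\frac1d\sum_{a=1}^d\scal{x_a\psi_0}{(H-E_0)\log(H-E_0)\,x_a\psi_0}\,.
\]
Thus $\mathsf B$ is the \emph{mean excitation energy} of Bethe's theory of stopping power \cite{Bethe}. For hydrogen, $V=-2/|x|$ and \eqref{Ineq:Bethe} reads $\mathsf B\ge2\,\pi^{1/3}/e\approx1.078$. The actual value is $\mathsf B\approx1.10$ (see \cite{Inokuti}), whereas $4\,\sW/d=4/3$. The closest earlier result known to us is the inequality of M.~Ledoux, I.~Nourdin and G.~Peccati \cite{LNP}, which improves \eqref{LS} by means of the Stein discrepancy.

\medskip We turn to the dual statement, on the \emph{free energy} $F:=-\,\theta\log\Tr e^{-H/\theta}$ of $H=-\hbar^2\Delta+V$ at temperature $\theta>0$. Define $\Psi$ on $[0,\infty)$ by $\Psi(0)=0$ and
\begin{equation}\label{Psi}
\Psi\big(\tfrac y2\tanh y\big):=\frac12\,\Big(1-y\coth y+\log\frac{\sinh2y}{2\,y}\Big)\,,\quad y>0\,.
\end{equation}
Let
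\[
F_\star:=\inf_\rho\left\{\ix{\big(V+\theta\log\rho\big)\rho}+\frac{d\,\theta}2\log\frac{4\pi\hbar^2}\theta+\theta\,\tr\Psi\Big(\frac{\hbar^2}\theta\ix{\nabla\sqrt\rho\otimes\nabla\sqrt\rho}\Big)\right\},
\]
where $\tr$ is the trace of $d\times d$ matrices. The infimum runs over the probability densities such that $\sqrt\rho\in\HH^1(\R^d)$ and $\rho\log\rho$, $V\rho\in\LL^1(\R^d)$.

\begin{thm}\label{Thm:Free} For any real $V\in\LL^1_{\rm loc}(\R^d)$, we have $F\ge F_\star$. Assume in addition that $V\ge0$ and $e^{-V/\theta}\in\LL^1(\R^d)$ for all $\theta>0$.
\begin{enumerate}
\item[(i)] If $V$ is a positive definite quadratic form, then $F_\star=F$ for all $\hbar$ and $\theta$.
\item[(ii)] As $\theta\to0$, $F_\star$ converges to the ground state energy of $H$.
\item[(iii)] Let $\rho_0:=e^{-V/\theta}/Z_0$ with $Z_0:=\ix{e^{-V/\theta}}$. If $\sqrt{\rho_0}\in\HH^1(\R^d)$, then, as $\hbar\to0$,
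\[
F_\star=-\,\theta\log Z_0+\frac{d\,\theta}2\log\frac{4\pi\hbar^2}\theta+\frac{\hbar^2}3\ix{|\nabla\sqrt{\rho_0}|^2}+o(\hbar^2)\,.
\]
\end{enumerate}
\end{thm}

The first two terms in (iii) form the classical free energy, which is the Golden--Thompson bound. The third is Wigner's quantum correction \cite{Wigner}. A lower bound with property (i) follows from the sharp Young inequality of \cite{BL}. The variational principle of Feynman and Kleinert \cite{FK} is exact for oscillators and at high temperature, but it bounds $F$ from above. Since $d$ is arbitrary, Theorem~\ref{Thm:Free} applies to any number of interacting distinguishable particles.

\medskip Our proof uses a flow, as in \cite{DELL}, but this flow does not act on $\rho$. It heats the state at fixed density until regime (b) is reached. Computing the entropy production along a heat flow is the method of Stam \cite{Stam}, brought to quantum states by K\"onig and Smith \cite{KS}; see also \cite{HKV,DP}. We bound the entropy production from below with a commutator, in the tradition of the inequalities of Bogoliubov and of Falk and Bruch \cite{FB,DLS}. The idea that commutators yield monotonicity towards the semiclassical limit is due to Harrell and Stubbe \cite{HS,Stubbe}. What we add is a family of non-self-adjoint test operators of first order, whose second moments are explicit along the whole flow.

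Section~\ref{Sec:Flow} contains the proof of \eqref{Ineq:Main}. In Section~\ref{Sec:Optimality} we deduce \eqref{Ineq:LS} and \eqref{Ineq:Bethe} and check optimality, and in Section~\ref{Sec:Rigidity} we show that \eqref{Ineq:LS} has no other equality cases. Theorem~\ref{Thm:Free} and further consequences are proved in Section~\ref{Sec:Dual}. Two standard tools are recalled in the appendices.

\section{Monotonicity along a flow at fixed density}\label{Sec:Flow}

In this section $\gamma$ is a fixed admissible state. We refer to \cite[Chapter~7]{LL} for the magnetic Sobolev space $\HH^1_A$.

\subsection{The quadratic forms}

One has $\nabla\rho=2\,\rho\Re\alpha$ and, by the choice of $\alpha$,
\begin{equation}\label{Orth}
\scal u{Du}_{\ell^2}=0\quad\mbox{a.e.}
\end{equation}
Since $\nabla_{\!A}u=0$ a.e.~on $\{\rho=0\}$, it follows that
\begin{equation}\label{TW}
\sT=\ix{\big(\tr Q+|\alpha|^2\big)\rho}\,,\quad\sW=\ix{|\Re\alpha|^2\rho}\,,\quad\delta z=\nabla\cdot z+2\,z\cdot\Re\alpha\,.
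\end{equation}
We use the last formula to define $\delta z$ on all of $\R^d$. The form $\mathfrak a_s$ is therefore finite on $\mathcal C$. It is closable, because multiplication by $Q_s^{1/2}$ is closable and $\scal g{\delta z}_\rho=-\scal{\nabla g}z_\rho$ for all $g\in C_c^\infty(\R^d)$.

Let $\nu_s$ be the sum of the spectral measures of $\mathcal A_s$ in the vectors $e_1,\dots,e_d$. It is a measure of mass $d$ on $[0,\infty)$, and \eqref{TW} gives
\begin{equation}\label{Moment}
\int\omega\,d\nu_s(\omega)=\sum_a\mathfrak a_s[e_a]=\sT-s^2\,\sW-\ix{|\Im\alpha|^2\rho}\le\sT-s^2\,\sW\,.
\end{equation}
As $\mathcal C$ is a form core, we have for $t>0$
\begin{equation}\label{Resolvent}
\scal{e_a}{(\mathcal A_s+t)^{-1}e_a}_\rho=\sup_{z\in\mathcal C,\ \|z\|_\rho\ne0}\frac{|\scal{e_a}z_\rho|^2}{\mathfrak a_s[z]+t\,\|z\|_\rho^2}\,.
\end{equation}
This is a lower semicontinuous function of $(s,t)$. Together with
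\begin{equation}\label{Log}
\int\log(\omega+t)\,d\nu_s(\omega)=\lim_{R\to\infty}\Big(d\log R-\int_t^R\!\int\frac{d\nu_s(\omega)}{\omega+\tau}\,d\tau\Big)\,,\quad t\ge0\,,
\end{equation}
it shows that all the functions of $s$ integrated below are measurable.

\subsection{The flow and its entropy production}

Let $U_q$ be the multiplication by $e^{iq\cdot x}$, and let $\E_t$ be the expectation over a centred Gaussian vector $q\in\R^d$ of covariance $t\,\mathrm{Id}$. We define
\[
\gamma_t:=\E_t\big[U_q\,\gamma\,U_q^*\big]\,,\quad\mbox{that is,}\quad\gamma_t(x,y)=e^{-\frac t2|x-y|^2}\,\gamma(x,y)\,.
\]
This is the heat flow in the momentum variable. We divide its study into three statements.

\claim{The density is conserved and the kinetic energy grows linearly.}

Fix $t>0$ and write $\gamma_t=\sum_jn_j\,|\psi_j\rangle\langle\psi_j|$ with $n_j>0$ and orthonormal $\psi_j$. Let $\mathcal D$ be the Hilbert space of all $g\in\HH^1_A$ such that $|\alpha|\,g\in\LL^2(\R^d)$. Let $\Xi$ be the set of pairs $(q,i)$, endowed with the product of the Gaussian measure and the counting measure. The function $f(q,i):=U_q\,u_i$ belongs to $\LL^2(\Xi,\mathcal D)$, and $\gamma_t=\int_\Xi|f\rangle\langle f|$. By Lemma~\ref{Lem:Schmidt}, the $\psi_j$ are in $\mathcal D$ and
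\begin{equation}\label{Schmidt}
f=\sum_j\sqrt{n_j}\;w_j\otimes\psi_j\quad\mbox{in}\quad\LL^2(\Xi,\mathcal D)\,,
\end{equation}
where $(w_j)$ is orthonormal in $\LL^2(\Xi)$. Hence $\gamma_t$ has density $\rho$ and kinetic energy $\|\nabla_{\!A}f\|^2=\sT+d\,t$. Inequality \eqref{GT}, whose proof is recalled in Appendix~\ref{Sec:AppB}, gives
\begin{equation}\label{End}
S(t):=\sS[\gamma_t]\le-\ent+\frac d2\,\log\frac{e\,(\sT+d\,t)}{2\,\pi\,d}<\infty\,.
\end{equation}

\claim{The entropy grows at least at the rate given by de Bruijn's formula.}

Let $\xi^a:=t^{-1}\,\E_t[q_a\,U_q\,\gamma\,U_q^*]$. This is a self-adjoint trace class operator with kernel $i\,(x_a-y_a)\,\gamma_t(x,y)$. We write $X_{kj}:=\scal{\psi_k}{X\psi_j}$ for the matrix elements of an operator $X$. The logarithmic mean $\Lambda_{jk}:=\int_0^1n_j^r\,n_k^{1-r}\,dr$ satisfies
\begin{equation}\label{Mean}
\frac1{\Lambda_{jk}}=\frac12\int_{-1}^1\frac{ds}{m_{jk}(s)}\,,\quad\mbox{where}\quad m_{jk}(s):=\frac{1+s}2\,n_j+\frac{1-s}2\,n_k\,.
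\end{equation}

\begin{lem}\label{Lem:deBruijn} The function $S$ is non-decreasing on $[0,\infty)$. At any $t>0$ where it is differentiable,
\[
S'(t)\ge\frac12\sum_{a,j,k}\frac{|\xi^a_{kj}|^2}{\Lambda_{jk}}\,.
\]
\end{lem}

\begin{proof} For $0<\varepsilon\le t$, let $\sigma_q:=U_q\,\gamma_{t-\varepsilon}\,U_q^*$. Comparing kernels, we find
\[
\E_\varepsilon[\sigma_q]=\gamma_t\quad\mbox{and}\quad\E_\varepsilon[q_a\,\sigma_q]=\varepsilon\,\xi^a\,.
\]
On the closed span of the $\psi_j$, let $K:=-\log\gamma_t\ge0$. By the first identity, almost every $\sigma_q$ is supported in this space, and $\E_\varepsilon\Tr(\sigma_qK)=S(t)$. Let $Y^1,\dots,Y^d$ be Hermitian operators on the span of $\psi_1,\dots,\psi_N$, extended by zero. The Gibbs variational principle and the inequality $\log r\le r-1$ give
\[
S(t-\varepsilon)=\sS[\sigma_q]\le\Tr\big(\sigma_q\,(K-q\cdot Y)\big)+\Tr e^{-K+q\cdot Y}-1\,.
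\]
For $Y=0$, taking the expectation shows that $S(t-\varepsilon)\le S(t)$. In general, Duhamel's expansion, which takes place in dimension $N$, reads
\[
\Tr e^{-K+q\cdot Y}-1=\Tr(\gamma_t\,q\cdot Y)+\frac12\sum_{j,k}\Lambda_{jk}\,|q\cdot Y_{kj}|^2+O\big(|q|^3\,e^{C|q|}\big)\,.
\]
Therefore
\[
\frac{S(t)-S(t-\varepsilon)}\varepsilon\ge\sum_a\Big(\Tr(\xi^a\,Y^a)-\frac12\sum_{j,k}\Lambda_{jk}\,|Y^a_{kj}|^2\Big)-O(\sqrt\varepsilon)\,.
\]
Choose $Y^a_{kj}=\xi^a_{kj}/\Lambda_{jk}$ for $j,k\le N$. Let $\varepsilon\to0$, and then $N\to\infty$.
\end{proof}

\claim{For each $s$, the entropy production controls the resolvent of $\mathcal A_s$.}

This is the central step. The operator $\mathcal A_s$ is built on the initial state and does not depend on~$t$.

\begin{lem}\label{Lem:Key} For all $t>0$, $s\in(-1,1)$ and $a\in\{1,\dots,d\}$, we have
\[
\sum_{j,k}\frac{|\xi^a_{kj}|^2}{m_{jk}(s)}\ge\scal{e_a}{(\mathcal A_s+t)^{-1}e_a}_\rho\,.
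\]
\end{lem}

\begin{proof} For $z\in\mathcal C$, we define two bounded operators from $\mathcal D$ to $\LL^2(\R^d)$ by
\[
Z:=z\cdot D+\frac{1-s}2\,\delta z\quad\mbox{and}\quad Z^\dagger:=-\,\bar z\cdot D-\frac{1+s}2\,\overline{\delta z}\,.
\]
An integration by parts shows that the adjoint of $z\cdot D$ acts on $\mathcal D$ as
\[
-\,\bar z\cdot\nabla_{\!A}-\nabla\cdot\bar z-\bar z\cdot\bar\alpha=-\,\bar z\cdot D-\overline{\delta z}\,.
\]
Hence $\scal g{Zh}=\scal{Z^\dagger g}h$ for all $g$, $h\in\mathcal D$. Applied to the function $f$, these operators give
\begin{align*}
Zf&=U_q\Big(z\cdot Du+\big(i\,q\cdot z+\tfrac{1-s}2\,\delta z\big)\,u\Big)\,,\\
Z^\dagger f&=-\,U_q\Big(\bar z\cdot Du+\big(i\,q\cdot\bar z+\tfrac{1+s}2\,\overline{\delta z}\big)\,u\Big)\,.
\end{align*}
Using \eqref{Orth} and the first two moments of $q$, we obtain in $\LL^2(\Xi\times\R^d)$
\begin{align*}
\|Zf\|^2&=\ix{\Big(\bar z\cdot Q\,z+t\,|z|^2+\tfrac{(1-s)^2}4\,|\delta z|^2\Big)\rho}\,,\\
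\|Z^\dagger f\|^2&=\ix{\Big(\bar z\cdot\overline Q\,z+t\,|z|^2+\tfrac{(1+s)^2}4\,|\delta z|^2\Big)\rho}\,,\\
\scal{q_af}{Zf}&=i\,t\,\scal{e_a}z_\rho\,.
\end{align*}

By \eqref{Schmidt}, the coefficient of $Zf$ on $w_j\otimes\psi_k$ is $\sqrt{n_j}\,Z_{kj}$, and the coefficient of $Z^\dagger f$ on $w_k\otimes\psi_j$ is $\sqrt{n_k}\,\overline{Z_{kj}}$. Bessel's inequality and the identity $\frac{1+s}2\,\frac{(1-s)^2}4+\frac{1-s}2\,\frac{(1+s)^2}4=\frac{1-s^2}4$ yield
\begin{equation}\label{Bessel}
\sum_{j,k}m_{jk}(s)\,|Z_{kj}|^2\le\frac{1+s}2\,\|Zf\|^2+\frac{1-s}2\,\|Z^\dagger f\|^2=\mathfrak a_s[z]+t\,\|z\|_\rho^2\,.
\end{equation}

Next, $t\,\xi^a_{kj}=\sqrt{n_j\,n_k}\,\scal{w_j}{q_aw_k}$, so that the coefficient of $q_af$ on $w_j\otimes\psi_k$ is $t\,\xi^a_{kj}/\sqrt{n_j}$. Let $P$ and $P'$ be the orthogonal projections on the closed spans of the $w_j$ and of the $\psi_k$, respectively. By \eqref{Schmidt}, $Zf$ is fixed by $P\otimes1$ and $q_af$ is fixed by $1\otimes P'$. Their scalar product is thus unchanged if we insert $P\otimes P'$, which gives
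\[
i\,\scal{e_a}z_\rho=\sum_{j,k}\overline{\xi^a_{kj}}\,Z_{kj}\,.
\]
The Cauchy--Schwarz inequality and \eqref{Bessel} now imply
\[
|\scal{e_a}z_\rho|^2\le\Big(\sum_{j,k}\frac{|\xi^a_{kj}|^2}{m_{jk}(s)}\Big)\big(\mathfrak a_s[z]+t\,\|z\|_\rho^2\big)
\]
whenever the sum is finite, and we conclude by \eqref{Resolvent}.
\end{proof}

\subsection{Proof of inequality \eqref{Ineq:Main}}

Lemmas~\ref{Lem:deBruijn} and~\ref{Lem:Key} and formula \eqref{Mean} show that
\[
S'(t)\ge\frac14\int_{-1}^1\int\frac{d\nu_s(\omega)}{\omega+t}\,ds\quad\mbox{for a.e. }t>0\,.
\]
The increment of a monotone function is at least the integral of its derivative. Hence, for $0<t<R$,
\[
S(R)-S(0)\ge\frac14\int_{-1}^1\int\log\frac{\omega+R}{\omega+t}\,d\nu_s\,ds\ge\frac d2\log R-\frac14\int_{-1}^1\int\log(\omega+t)\,d\nu_s\,ds\,.
\]
We bound $S(R)$ by \eqref{End} and let $R\to\infty$, to get
\[
\sS[\gamma]+\ent\le\frac d2\,\log\frac e{2\,\pi}+\frac14\int_{-1}^1\int\log(\omega+t)\,d\nu_s\,ds\,.
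\]
The right-hand side is finite by \eqref{Moment}. Monotone convergence as $t\to0$ proves \eqref{Ineq:Main}, and also shows that its right-hand side is finite.\qed

\section{Explicit inequalities and optimality}\label{Sec:Optimality}

\subsection{Consequences of Jensen's inequality}

Inequality \eqref{Ineq:LS} follows from \eqref{Ineq:Main}, \eqref{Moment} and
\begin{equation}\label{Jensen}
\int\log\omega\,d\nu_s\le d\,\log\Big(\frac1d\int\omega\,d\nu_s\Big)\le d\,\log\frac{\sT-s^2\,\sW}d\,.
\end{equation}
Corollary~\ref{Cor:Bethe} is the case $A=0$, $u=\sqrt\rho$ of \eqref{Ineq:Main}, since then $\sS[\gamma]=0$, $Q=0$ and $\frac14\int_{-1}^1\log\frac{1-s^2}4\,ds=-1$.

We shall also need an anisotropic version. The sum in \eqref{Ineq:Main} does not change if $(e_a)$ is replaced by any orthonormal basis $(\varepsilon_a)$ of $\C^d$. Jensen's inequality, applied to each term, gives
\begin{equation}\label{Basis}
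\sS[\gamma]+\ent\le\frac14\sum_a\int_{-1}^1\log\Big(\frac e{2\,\pi}\,\mathfrak a_s[\varepsilon_a]\Big)\,ds\,.
\end{equation}
For a real basis, let $k_a:=\ix{|\varepsilon_a\cdot\nabla_{\!A}u|^2}$ and $v_a:=\ix{|\varepsilon_a\cdot\nabla\sqrt\rho|^2}$, so that $k_a\ge v_a$. As in \eqref{Moment}, we have $\mathfrak a_s[\varepsilon_a]\le k_a-s^2\,v_a$, and therefore
\begin{equation}\label{Aniso}
\sS[\gamma]+\ent\le\frac12\sum_a\int_0^1\log\Big(\frac e{2\,\pi}\,(k_a-s^2\,v_a)\Big)\,ds\,.
\end{equation}

\subsection{Harmonic oscillators}\label{Sec:Oscillator}

Let $A=0$ and $d=1$. Consider the Gibbs state of $-\partial_x^2+y^2x^2$ at temperature one, with $y>0$. Its partition function is $(2\sinh y)^{-1}$. By Mehler's formula its density is proportional to $e^{-x^2\,y\tanh y}$, and
\begin{equation}\label{Mehler}
\sT=\frac y2\coth y\,,\quad\sW=\frac y2\tanh y\,,\quad\sS[\gamma]=y\coth y-\log(2\sinh y)\,.
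\end{equation}
Hence
\[
\sS[\gamma]+\int_\R\rho\log\rho\,dx=y\coth y+\frac12\,\log\frac y{2\,\pi\,e\,\sinh2y}\,.
\]
On the other hand, for $k>v>0$,
\begin{equation}\label{Integral}
\int_0^1\log(k-s^2v)\,ds=\log(k-v)-2+2\,\sqrt{k/v}\;\artanh\sqrt{v/k}\,.
\end{equation}
Since $\sT-\sW=y/\sinh2y$ and $\sW/\sT=\tanh^2y$, there is equality in \eqref{Ineq:LS}. This inequality is invariant under dilations and translations, so equality holds for every Gibbs state of every oscillator. It also holds for ground states, where it is the Gaussian case of equality in \eqref{LS}.

In dimension $d$, the ground state and the Gibbs states of a positive definite quadratic potential are tensor products of such states. They give equality in \eqref{Aniso} for the basis of principal axes. As \eqref{Aniso} was deduced from \eqref{Ineq:Main}, they give equality in \eqref{Ineq:Main} too. This completes the proof of Theorem~\ref{Thm:Main}. For an isotropic oscillator, \eqref{Aniso} coincides with \eqref{Ineq:LS}.

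\section{Rigidity}\label{Sec:Rigidity}

We complete the proof of Theorem~\ref{Thm:LS}. Assume that $A=0$ and that equality holds in \eqref{Ineq:LS}.

\claim{The density is Gaussian.}

For a.e.~$s$ there is equality throughout \eqref{Jensen}. Each $e_a$ is then an eigenvector of $\mathcal A_s$ with eigenvalue $(\sT-s^2\,\sW)/d$. This means that, for all $z\in\mathcal C$,
\[
\ix{\Big(e_a\cdot Q_s\,z+\frac{1-s^2}4\,\delta e_a\,\delta z\Big)\rho}=\frac{\sT-s^2\,\sW}d\ix{z_a\,\rho}\,.
\]
Both sides are polynomials in $s$. We identify the coefficients of $s^2$ and take $z=g\,e_b$ with $g\in C_c^\infty(\R^d)$. With $\kappa:=4\,\sW/d>0$, we find
\[
\nabla^2\rho=\frac{\nabla\rho\otimes\nabla\rho}\rho-\kappa\,\rho\,\mathrm{Id}
\]
in the sense of distributions. In particular $\rho\in\mathrm W^{2,1}(\R^d)$, and for any $\eta>0$,
\[
\nabla^2\log(\rho+\eta)=\frac{\eta\;\nabla\rho\otimes\nabla\rho}{\rho\,(\rho+\eta)^2}-\frac{\kappa\,\rho}{\rho+\eta}\,\mathrm{Id}\ge-\,\kappa\,\mathrm{Id}\,.
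\]
The functions $\log(\rho+\eta)+\kappa\,|x|^2/2$ are thus convex. As $\eta\to0$ they decrease to a limit that is not identically $-\infty$, and which is therefore a finite convex function. So $\rho$ is positive and locally Lipschitz, and the equation becomes $\nabla^2\log\rho=-\,\kappa\,\mathrm{Id}$. After a translation, $\rho$ is a centred isotropic Gaussian.

\claim{The state is that of an oscillator.}

Choose $y\in(0,\infty]$ such that $\tanh^2y=\sW/\sT$. By \eqref{Mehler} and a dilation, there is a Gibbs state $\gamma_\star$ of some $H=-\Delta+a\,|x|^2$ with the same density and the same kinetic energy as $\gamma$. If $y=\infty$, we take the ground state instead. Then $\Tr(H\gamma)=\Tr(H\gamma_\star)$. Both states give equality in \eqref{Ineq:LS}, so $\sS[\gamma]=\sS[\gamma_\star]$. The minimizer of the free energy is unique, and so is the ground state. Hence $\gamma=\gamma_\star$.\qed

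\section{Duality, free energies and best constants}\label{Sec:Dual}

The operators $H$ of this section are given by quadratic forms on $C_c^\infty(\R^d)$. Here and in Theorem~\ref{Thm:Free}, $\Tr e^{-tH}$ means $\sum_je^{-t\lambda_j}$, where the $\lambda_j$ are the min-max values of the form. When the form is bounded below and closable, this is the trace for the Friedrichs extension. Applying the Gibbs principle on finite-dimensional subspaces, we get
\begin{equation}\label{Gibbs}
\log\Tr e^{-tH}=\sup_\gamma\big(\sS[\gamma]-t\Tr(H\gamma)\big)\,,
\end{equation}
where $\gamma$ runs over the states of finite rank with range in $C_c^\infty(\R^d)$. Such states are admissible, and $\sqrt\rho$ is Lipschitz with compact support. We shall also use the classical inequality
\begin{equation}\label{Classical}
-\ix{\big(t\,V+\log\rho\big)\rho}\le\log\ix{e^{-tV}}\,.
\end{equation}

\subsection{The function $\Psi$}

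Let $\mathsf C(\lambda):=1$ for $0\le\lambda\le\frac13$. For $\frac13<\lambda<1$, let
\[
\mathsf C(\lambda):=e^{\,y\coth y-1}\sqrt{\frac{2\,y}{\sinh2y}}\,,\quad\mbox{where $y>0$ solves}\quad\lambda=\coth y\,\Big(\coth y-\frac1y\Big)\,.
\]

\begin{lem}\label{Lem:Psi} The function $\Psi$ is convex, $\Psi'(0)=\frac13$, and
\begin{align}
\Psi(v)&=\min_{k\ge v}\Big(k-\frac12\int_0^1\log\big(2\,e\,(k-s^2v)\big)\,ds\Big)\,,\label{PsiMin}\\
\log\mathsf C(\lambda)&=\max_{v\ge0}\big(\lambda\,v-\Psi(v)\big)\quad\mbox{for}\quad0\le\lambda<1\,.\label{Legendre}
\end{align}
\end{lem}

\begin{proof} The expression minimized in \eqref{PsiMin} is jointly convex in $(k,v)$, so the minimum is convex in $v$. For $v=0$ it vanishes and is achieved at $k=\frac12$. For $v=\frac y2\tanh y$, the critical point equation
\[
1=\frac12\int_0^1\frac{ds}{k-s^2v}=\frac{\artanh\sqrt{v/k}}{2\,\sqrt{k\,v}}
\]
is solved by $k=\frac y2\coth y$, and \eqref{Integral} gives the value \eqref{Psi}. At this point,
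\[
\Psi'(v)=\frac12\int_0^1\frac{s^2\,ds}{k-s^2v}=\frac{k-\frac12}v=\coth y\,\Big(\coth y-\frac1y\Big)\,.
\]
This function of $y$ is non-decreasing and analytic, with limits $\frac13$ at $0$ and $1$ at $\infty$. It is therefore a bijection onto $(\frac13,1)$. The maximum in \eqref{Legendre} is achieved at $v=0$ if $\lambda\le\frac13$. Otherwise it is achieved where $\Psi'(v)=\lambda$, and equals $k-\frac12-\Psi(v)=\log\mathsf C(\lambda)$.
\end{proof}

We write \eqref{Aniso} in a basis of eigenvectors of $\mathsf M:=\ix{\nabla\sqrt\rho\otimes\nabla\sqrt\rho}$, and use \eqref{PsiMin} with $(k,v)=(t\,k_a,t\,v_a)$. For any admissible state and any $t>0$, this gives
\begin{equation}\label{Functional}
t\,\sT-\sS[\gamma]\ge\ent+\frac d2\log(4\pi t)+\tr\Psi(t\,\mathsf M)\,.
\end{equation}
Moreover, \eqref{Legendre} shows that, for $0\le\lambda<1$,
\begin{equation}\label{Linear}
\tr\Psi(t\,\mathsf M)\ge\lambda\,t\,\sW-d\log\mathsf C(\lambda)\,.
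\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Free}}

The inequality $F\ge F_\star$ follows from \eqref{Gibbs} and from \eqref{Functional} with $t=\hbar^2/\theta$.

(i) After a rotation and a dilation, $H/\theta$ is a sum of operators $-\partial_a^2+y_a^2\,x_a^2$. By Section~\ref{Sec:Oscillator} and the proof of Lemma~\ref{Lem:Psi}, its Gibbs state gives equality in \eqref{Functional}. Using the density of this state in the infimum, we get $F_\star\le F$.

(ii) Let $E_0$ be the ground state energy, so that $F_\star\le F\le E_0$. For $0<\lambda<1$, we split $V=\lambda\,V+(1-\lambda)\,V$ and use \eqref{Linear}, \eqref{Classical} and $\hbar^2\,\sW+\ix{V\rho}\ge E_0$. We obtain
\[
F_\star\ge\lambda\,E_0-\theta\log\ix{e^{-(1-\lambda)V/\theta}}+\frac{d\,\theta}2\log\frac{4\pi\hbar^2}\theta-d\,\theta\log\mathsf C(\lambda)\,.
\]
The integral stays bounded as $\theta\to0$. Hence $\liminf F_\star\ge\lambda\,E_0$, and we let $\lambda\to1$.

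(iii) Let $F_{\rm cl}$ be the sum of the first two terms of the expansion. Then
\[
F_\star-F_{\rm cl}=\theta\,\inf_\rho\Big(\ix{\rho\log\frac\rho{\rho_0}}+\tr\Psi\big(\hbar^2\,\mathsf M/\theta\big)\Big)\,.
\]
The upper bound follows from the choice $\rho=\rho_0$ and from $\Psi'(0)=\frac13$. Let $\rho_\hbar$ achieve the infimum up to $\hbar^3$. Its relative entropy is $O(\hbar^2)$, so $\rho_\hbar\to\rho_0$ in $\LL^1(\R^d)$ by Pinsker's inequality, and $\sqrt{\rho_\hbar}\to\sqrt{\rho_0}$ in $\LL^2(\R^d)$. The lower bound then follows from $\Psi(v)\ge v/3$ and the lower semicontinuity of $\sW$.\qed

\subsection{Golden--Thompson inequalities with a background potential}

The next result allows for potentials $U$, such as attractive Coulomb or Hardy potentials, whose classical partition function is infinite.

\begin{cor}\label{Cor:GT} Let $0\le\lambda<1$. Let $U$, $V\in\LL^1_{\rm loc}(\R^d)$ be real, with $-\lambda\,\Delta+U\ge0$ on $C_c^\infty(\R^d)$. Then, for any $A$ and any $t>0$,
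\[
\Tr e^{-t\,(-\Delta_A+U+V)}\le\frac{\mathsf C(\lambda)^d}{(4\pi t)^{d/2}}\ix{e^{-tV}}\,.
\]
The constant is optimal for all $\lambda$ and $d$, and it is achieved if $\lambda>\frac13$.
\end{cor}

\begin{proof} By mollification, the assumption gives $\lambda\,\sW+\ix{U\rho}\ge0$ for the states in \eqref{Gibbs}. The inequality then follows from \eqref{Functional}, \eqref{Linear} and \eqref{Classical}.

For optimality, by scaling and tensorization, it is enough to consider $A=0$ and $t=d=1$. If $\lambda\le\frac13$, take $U=0$, $V=y^2x^2$ and let $y\to0$. If $\lambda>\frac13$, take $y$ as in the definition of $\mathsf C(\lambda)$, and set $a=y\tanh y$, $U=\lambda\,(a^2x^2-a)$ and $V=a\,x^2$. Then $-\lambda\,\partial_x^2+U\ge0$. Since $\lambda\,a=y\coth y-1$, we have $U+V=y^2x^2-\lambda\,a$. The trace equals $e^{\lambda a}/(2\sinh y)=\mathsf C(\lambda)/(2\sqrt a)$, which is the right-hand side.
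\end{proof}

\subsection{Pauli operators in the plane}

Complex bases in \eqref{Basis} detect the magnetic field. We make no assumption below on its sign or its size. For fields bounded below by a positive constant, optimal estimates of the heat kernel are due to M.~Loss and B.~Thaller \cite{LoTh}.

\begin{cor}\label{Cor:Pauli} Let $d=2$ and $|c|<1$. Assume that $B=\partial_1A_2-\partial_2A_1$ and the real potential $V$ are in $\LL^1_{\rm loc}(\R^2)$. Then, for any $t>0$,
\[
\Tr e^{-t\,(-\Delta_A-c\,B+V)}\le\frac{\mathsf K(c)}{4\pi t}\int_{\R^2}e^{-tV}\,dx\quad\mbox{with}\quad\mathsf K(c):=\max_{b\in\R}\frac{b\,e^{c\,b}}{\sinh b}\,,
\]
and the constant is optimal.
\end{cor}

\begin{proof} For a constant field $z$ we have $\delta z=z\cdot\alpha+z\cdot\bar\alpha$, so that
\[
\tfrac{1-s^2}4\,|\delta z|^2\le\tfrac{1+s}2\,|z\cdot\alpha|^2+\tfrac{1-s}2\,|\bar z\cdot\alpha|^2
\]
by the Cauchy--Schwarz inequality. With \eqref{Orth}, this gives
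\[
\mathfrak a_s[z]\le\tfrac{1+s}2\,\|z\cdot\nabla_{\!A}u\|^2+\tfrac{1-s}2\,\|\bar z\cdot\nabla_{\!A}u\|^2\,.
\]
Take a state as in \eqref{Gibbs}, and let $b:=\int_{\R^2}B\,\rho\,dx$ and $\varepsilon_\pm:=(1,\pm i)/\sqrt2$. An integration by parts shows that $\|\varepsilon_\pm\cdot\nabla_{\!A}u\|^2=\frac12\,(\sT\mp b)$. Hence $|b|\le\sT$ and $\mathfrak a_s[\varepsilon_\pm]\le\frac12\,(\sT\mp s\,b)$. By \eqref{Basis},
\[
\sS[\gamma]+\int_{\R^2}\rho\log\rho\,dx-t\,\sT\le\log\frac e{4\pi}+\frac12\int_0^1\log\big(\sT^2-s^2\,b^2\big)\,ds-t\,\sT\le\log\frac b{4\pi\sinh(t\,b)}\,.
\]
For the last step, note that the middle expression is concave in $\sT$ and critical at $\sT=b\coth(t\,b)$, where its value is given by \eqref{Integral}. The case $b=0$ is understood by continuity. Adding $c\,t\,b$ and using \eqref{Classical} proves the inequality.

For optimality, let $t=1$, let $B$ be a constant at which $\mathsf K(c)$ is achieved, and let $V=\eta\,|x|^2$. This operator has the Fock--Darwin spectrum, which gives the trace
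\[
\frac{e^{cB}}{2\,\big(\cosh\sqrt{B^2+4\,\eta}-\cosh B\big)}\sim\frac{\mathsf K(c)}{4\,\eta}\quad\mbox{as}\quad\eta\to0\,.
\]
The right-hand side of the inequality is exactly $\mathsf K(c)/(4\,\eta)$.
\end{proof}

\subsection{A bound with a variable temperature}

Theorem~\ref{Thm:Main} also applies to non-constant test fields. In this way the entropy of any state is bounded by that of a classical gas in local equilibrium, with explicit gradient terms.

\begin{cor} Let $\vartheta\in C^1(\R^d)$ be such that $\vartheta$, $1/\vartheta$ and $\nabla\vartheta$ are bounded and $\vartheta>0$. For any admissible state, with $X=\nabla\rho/\rho$ and $Y=\nabla\vartheta/\vartheta$, we have
\[
\sS[\gamma]\le\ix{\Big(\frac d2\log\frac\vartheta{2\,\pi}-\log\rho+\frac{\tr Q}{2\,\vartheta}+\frac{|X|^2-X\cdot Y+\frac13\,|Y|^2}{12\,\vartheta}\Big)\rho}\,.
\]
\end{cor}

\begin{proof} We use $\scal{e_a}{(\mathcal A_s+t)^{-1}e_a}_\rho\ge2\Re\scal{e_a}z_\rho-\mathfrak a_s[z]-t\,\|z\|_\rho^2$ with $z=e_a/(t+\vartheta)$. Summing over $a$ gives
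\[
\int\frac{d\nu_s(\omega)}{\omega+t}\ge\ix{\Big(\frac d{t+\vartheta}+\frac{d\,\vartheta-\tr Q}{(t+\vartheta)^2}-\frac{1-s^2}4\,\Big|\frac X{t+\vartheta}-\frac{\vartheta\,Y}{(t+\vartheta)^2}\Big|^2\Big)\rho}\,.
\]
By \eqref{Log}, it follows that
\[
\int\log\omega\,d\nu_s\le\ix{\Big(d\log\frac\vartheta e+\frac{\tr Q}\vartheta+\frac{1-s^2}{4\,\vartheta}\,\big(|X|^2-X\cdot Y+\tfrac13\,|Y|^2\big)\Big)\rho}\,.
\]
Inserting this in \eqref{Ineq:Main} proves the claim.
\end{proof}

\section{Concluding remarks}

The flows of \cite{DELL} move a function towards an optimizer. The flow used here keeps the density fixed, and transfers a sharp constant from the semiclassical regime to all states, including pure ones. Nothing is lost for oscillators, because their Gibbs states with a given density form one of its trajectories.

We have only treated the exponent $p=2$ and the von Neumann entropy. The argument depends on \eqref{Mean}, which reduces the entropy production to arithmetic means of the eigenvalues, and hence to second moments that can be computed. We have no substitute for it for the Gagliardo--Nirenberg--Sobolev inequalities with $p\ne2$, or for states subject to the Pauli principle. In particular, the Lieb--Thirring conjecture on the kinetic energy of fermions in dimension three is not settled by our results.

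\appendix

\section{The Schmidt decomposition in a form domain}

\begin{lem}\label{Lem:Schmidt} Let $\mathcal D$ be a separable Hilbert space, continuously embedded in $\LL^2(\R^d)$, and let $f\in\LL^2(\Xi,\mathcal D)$. Write $\sigma:=\int_\Xi|f\rangle\langle f|=\sum_jn_j\,|\psi_j\rangle\langle\psi_j|$ with $n_j>0$ and $(\psi_j)$ orthonormal in $\LL^2(\R^d)$. Then the functions $w_j:=n_j^{-1/2}\scal{\psi_j}f$ are orthonormal in $\LL^2(\Xi)$, the $\psi_j$ are in $\mathcal D$, and $f=\sum_j\sqrt{n_j}\,w_j\otimes\psi_j$ in $\LL^2(\Xi,\mathcal D)$.
\end{lem}

\begin{proof} We have $\int_\Xi\overline{w_k}\,w_j=(n_j\,n_k)^{-1/2}\scal{\psi_j}{\sigma\psi_k}$, so the $w_j$ are orthonormal. The integral $\int_\Xi\overline{w_j}\,f$ converges in $\mathcal D$ and equals $n_j^{-1/2}\,\sigma\psi_j=\sqrt{n_j}\,\psi_j$. The series is therefore the orthogonal projection of $f$ on $\overline{\mathrm{span}}(w_j)\otimes\mathcal D$, and it converges in $\LL^2(\Xi,\mathcal D)$. It is also an orthogonal projection of $f$ in $\LL^2(\Xi\times\R^d)$, where its squared norm is $\sum_jn_j=\|f\|^2$. Hence it equals $f$.
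\end{proof}

\section{The semiclassical inequality}\label{Sec:AppB}

We recall why \eqref{GT} holds for any admissible state and any $A\in\LL^2_{\rm loc}$. Let $V$ be locally bounded and bounded below, and let $\beta>0$. The diamagnetic inequality $|e^{(\beta\Delta_A-V)/2}g|\le e^{(\beta\Delta-V)/2}|g|$ of \cite{SimonForms} implies the same comparison of Hilbert--Schmidt norms. With the Golden--Thompson--Symanzik inequality (see \cite[Section~9]{SimonBook}), we obtain
\[
\Tr e^{\beta\Delta_A-V}\le\Tr e^{\beta\Delta-V}\le(4\pi\beta)^{-d/2}\ix{e^{-V}}\,.
\]
Take $V=-\log\big(\min\{\rho,1/\eta\}+\eta\,e^{-\pi|x|^2}\big)$ with $0<\eta<1$. The Gibbs principle gives
\[
\sS[\gamma]\le\beta\,\sT-\ix{\rho\,\log\min\{\rho,1/\eta\}}-\frac d2\log(4\pi\beta)+\log(1+\eta)\,.
\]
Letting $\eta\to0$ and choosing $\beta=d/(2\,\sT)$ proves \eqref{GT}.

\end{document}
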